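\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}

\title{Redundancy Estimates for Word-Based Codes by Means of Return Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~L.~Khodak showed that every Bernoulli source has word-based codes whose
redundancy $R$ and average delay $\bar N$ satisfy $R \lesssim \bar N^{-5/3}$.
We give a short proof of his theorem, in which a word ends when a random walk
on the circle returns to the arc from which it started. The proof needs
neither Diophantine approximation nor local estimates of probabilities, and it
yields the stronger bound $R \lesssim \bar N^{-3}\ln^2 \bar N$.

We also recover the codes with $R \lesssim \bar N^{-5/3}$ whose maximum delay
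satisfies $N \lesssim \bar N \ln \bar N$.
\end{abstract}

\section{Introduction}

Let a message $x_1x_2\ldots$ consist of independent letters, equal to
$a_1,\ldots,a_m$ $(2\leqslant m<\infty)$ with positive probabilities
$p_1,\ldots,p_m$. Put $H=-\sum_i p_i\log_2 p_i$ and $\rho=\max_i p_i<1$. The
message is to be written in an output alphabet of $n\geqslant 2$ letters. For
an input word $A$ we write $|A|$ for its length, $p(A)$ for its probability,
and $I(A)=-\log_n p(A)$.

A \emph{dictionary} is a finite set $M$ of non-empty input words such that
every message begins with exactly one of them. A \emph{word-based code} (or
variable-to-variable code) cuts the message into words $A\in M$ and replaces
each by an output word $\phi(A)$. In our codes the words $\phi(A)$ are
distinct and prefix-free, so the codes are decipherable. The average delay,
the maximum delay and the redundancy are
\begin{equation*}
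\bar N=\sum_{A\in M}p(A)|A|,\qquad N=\max_{A\in M}|A|,\qquad
R=\frac{1}{\bar N}\sum_{A\in M}p(A)|\phi(A)|-\frac{H}{\log_2 n}.
\end{equation*}
The notation $f\lesssim g$ means that $f\leqslant cg$, where $c$ depends only
on the source and on $n$. The integer part of $x$, its fractional part, and
its distance from the nearest integer are $[x]$, $\{x\}$ and $\|x\|$.

C.~Shannon's block codes \cite{Shannon} have $R\leqslant N^{-1}$.
G.~L.~Khodak \cite[Theorem~2]{Khodak} proved that for any source and
infinitely many $T$ there are word-based codes with
\begin{equation}
R\lesssim \bar N^{-1}T^{-2},\qquad \bar N\lesssim T^3,\qquad
N\lesssim T^3\ln T, \label{eq:khodak}
\end{equation}
and hence with $R\lesssim\bar N^{-5/3}$. He added
\cite[Corollary~3]{Khodak} that one can also have
$N\lesssim\bar N\ln\bar N$. Y.~Bugeaud, M.~Drmota and
W.~Szpankowski~\cite{BDS} gave a detailed constructive proof (see also
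\cite[Chapter~6]{DS}). N.~Merhav's recent paper \cite{Merhav} quotes $5/3$ as
the best exponent known for an arbitrary source.

Both proofs use continued fractions to find words for which $I(A)$ is close to
an integer, and then bound from below the probability of meeting such a word
at each stage of the construction. They balance upward against downward
roundings to satisfy the Kraft inequality, and they treat sources with
rational $\log_n p_i$ separately.

Here these steps are replaced by one classical fact. A random walk on the
circle of length $1$, started uniformly in an arc of length $1/T$, returns to
the arc in mean time at most $T$, and is then again uniform in it. The
displacement of the walk will be our rounding error. It is small because both
ends lie in the arc, and it has mean zero because both ends have the same
distribution. In Sections~2--4 we obtain in this way \eqref{eq:khodak} for
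\emph{every} $T\geqslant2$, with $\bar N\lesssim T\ln T$ in place of
$\bar N\lesssim T^3$. The code is selected by averaging, so, unlike
\cite{BDS}, we do not offer an explicit algorithm. Section~5 proves the
supplementary statement about the maximum delay; only there is rational
approximation used.

The fact about returns is due to M.~Kac \cite{Kac} and
S.~Kakutani~\cite{Kakutani}, and we include its proof. Kac's lemma is familiar
in source coding from the study of repetitions of strings \cite{WZ}, but we
have not seen it applied to the fractional parts of $I(A)$. The expansion of
the Kraft sum in Lemma~1 and the two-sided rounding in Section~5 are ideas
from \cite{Khodak}. No result of \cite{Khodak} or \cite{BDS} is assumed.

\section{Relation between redundancy and rounding errors}

Let $A$ be the word of a dictionary $M$ with which the message begins. The
event $|A|\geqslant t$ is independent of $x_t$, so
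$\E I(A)=\sum_t\Prob(|A|\geqslant t)\,\E I(x_t)=\bar NH/\log_2n$. This gives
the well-known formula
\begin{equation}
\bar N R=\sum_{A\in M}p(A)\bigl(|\phi(A)|-I(A)\bigr). \label{eq:red}
\end{equation}
We also recall Kraft's theorem \cite[Theorem~5.2.1]{CT}: positive integers
$l_j$ with $\sum_j n^{-l_j}\leqslant1$ are the word lengths of a prefix code.

By a \emph{rule} we mean a dictionary $M$ together with integers $l(A)$,
$A\in M$, whose \emph{errors} $\varepsilon(A)=l(A)-I(A)$ lie in $[-1,1]$. A
rule need not satisfy the Kraft inequality. For a given rule put
\begin{equation*}
X=\sum_{A\in M}p(A)\,\varepsilon(A),\qquad
\Delta=|X|+\sum_{A\in M}p(A)\,\varepsilon(A)^2 .
\end{equation*}

\begin{lemma}
For every rule there is a code with the same dictionary such that
$\bar NR\lesssim\Delta+\max_{A\in M}p(A)$.
\end{lemma}

\begin{proof}
For $|x|\leqslant1$ we have
$n^{-x}\leqslant1-x\ln n+\frac12x^2n\ln^2n$. Hence, with $c$ depending only on
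$n$,
\begin{equation*}
K=\sum_{A\in M}n^{-l(A)}=\sum_{A\in M}p(A)\,n^{-\varepsilon(A)}
\leqslant1+c\Delta .
\end{equation*}
As long as $K>1$, choose a word not chosen before and increase its $l(A)$ by
one. We reach $K\leqslant1$ at the latest when all words have been chosen,
because $l(A)+1\geqslant I(A)$. Choosing $A$ lowers $K$ by
$(1-1/n)\,p(A)\,n^{-\varepsilon(A)}\geqslant p(A)/(2n)$. So the chosen words
other than the last have total probability at most $2nc\Delta$.

The final lengths are positive, since $K\leqslant1$ and $M$ has at least two
words. Kraft's theorem gives a code, and by \eqref{eq:red} it has
$\bar NR\leqslant X+2nc\Delta+\max_Ap(A)$.
\end{proof}

It is enough to make the errors cancel on average over many rules. A
\emph{random rule} is one drawn from a finite collection of rules,
independently of the message. Applied to the message, it produces a word $A$
and an error $\varepsilon$. Their expectations are taken over both the rule
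and the message.

\begin{lemma}
Suppose that all words of a random rule have lengths between $q$ and $L$. Then
there is a (non-random) code with
\begin{equation*}
\bar NR\lesssim|\E\varepsilon|+\E\varepsilon^2+\rho^{q/2},\qquad
q\leqslant\bar N\leqslant3\,\E|A|,\qquad N\leqslant L .
\end{equation*}
\end{lemma}

\begin{proof}
For each word $B$ of length $q$ draw an independent copy of the rule, and keep
those of its words that begin with $B$, with their numbers $l(A)$. Together
they form a new rule. For this rule the quantities $\bar N$, $X$ and
$\sum p(A)\varepsilon(A)^2$ have means $\E|A|$, $\E\varepsilon$ and
$\E\varepsilon^2$.

Moreover, $X$ is a sum of independent terms, one for each $B$, of absolute
value at most $p(B)$. Its variance is therefore at most
$\sum_Bp(B)^2\leqslant\rho^q$, and the mean of $\Delta$ is at most
$|\E\varepsilon|+\rho^{q/2}+\E\varepsilon^2$. By Markov's inequality, with
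probability at least $1/3$ neither $\bar N$ nor $\Delta$ exceeds three times
its mean. Fix such an outcome and apply Lemma~1, noting that
$p(A)\leqslant\rho^q$ for all its words.
\end{proof}

\section{On the return of a random walk to an arc}

Let $\xi_1,\xi_2,\ldots$ be independent, identically distributed real random
variables. Let $U$ be independent of them and uniform on $J=[0,1/T)$, where
$T\geqslant1$. Put
\begin{equation*}
Z_t=\{U+\xi_1+\dots+\xi_t\},\qquad \tau=\min\{t\geqslant1: Z_t\in J\}.
\end{equation*}

\begin{lemma}
We have $\E\tau\leqslant T$, and $Z_\tau$ is uniform on $J$.
\end{lemma}

\begin{proof}
Let $Y_t$ be the same walk started from a uniform point of $[0,1)$. It is
stationary, since rotations preserve Lebesgue measure $\mu$. Conditioned on
$Y_0\in J$, it has the distribution of the walk $Z_t$.

Fix $t$ and a Borel set $G\subset[0,1)$. For $s=1,\ldots,t$ consider the event
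that $Y_t\in G$ and the last visit to $J$ strictly before time $t$ is at time
$t-s$. These events are disjoint, so their probabilities sum to at most
$\Prob(Y_t\in G)=\mu(G)$. By stationarity the $s$th of them has probability
$T^{-1}\Prob(\tau\geqslant s,\ Z_s\in G)$. Letting $t\to\infty$, we obtain
\begin{equation*}
\sum_{s\geqslant1}\Prob(\tau\geqslant s,\ Z_s\in G)\leqslant T\mu(G).
\end{equation*}
For $G=[0,1)$ this says that $\E\tau\leqslant T$. For $G\subset J$ it says
that $\Prob(Z_\tau\in G)\leqslant T\mu(G)$. The same bound holds for
$J\setminus G$, and the two bounds add up to $1\leqslant1$, so both are
equalities.
\end{proof}

\section{Construction of a code with small average delay}

We can now prove \eqref{eq:khodak} in a stronger form.

\begin{theorem}
For every Bernoulli source and every integer $T\geqslant2$ there is a
decipherable code with
\begin{equation*}
R\lesssim\bar N^{-1}T^{-2},\qquad \ln T\lesssim\bar N\lesssim T\ln T,\qquad
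N\lesssim T^3\ln T .
\end{equation*}
\end{theorem}

\begin{proof}
Let $q$ be the least integer with $\rho^q\leqslant T^{-4}$, so that
$\ln T\lesssim q\lesssim\ln T$. Cut the message into blocks $B_1,B_2,\ldots$
of length $q$, and take $\xi_t=I(B_t)$ in Section~3. Define
\begin{equation*}
\sigma=\min(\tau,T^3),\qquad A=B_1\ldots B_\sigma,\qquad l(A)=[U+I(A)].
\end{equation*}
For fixed $U$, the decision to stop depends only on the blocks already read,
so the possible words $A$ form a dictionary. Their lengths lie between $q$ and
$qT^3$. The error is
\begin{equation*}
\varepsilon=[U+I(A)]-I(A)=U-Z_\sigma\in(-1,1).
\end{equation*}
Thus each $U$ determines a rule, and only finitely many rules occur.

By Lemma~3, the variable $U-Z_\tau$ has mean zero and absolute value less than
$1/T$. It differs from $\varepsilon$ by less than $1$, and only when
$\tau>T^3$. This event has probability at most
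$T^{-3}\,\E\tau\leqslant T^{-2}$. Therefore
\begin{equation*}
|\E\varepsilon|\leqslant T^{-2},\qquad \E\varepsilon^2\leqslant2T^{-2},\qquad
\E|A|\leqslant q\,\E\tau\leqslant qT .
\end{equation*}
Lemma~2 now gives a code with $\bar NR\lesssim T^{-2}$,
$q\leqslant\bar N\leqslant3qT$ and $N\leqslant qT^3$.
\end{proof}

\begin{corollary}
Every Bernoulli source has codes with arbitrarily large $\bar N$ and
$R\lesssim\bar N^{-3}\ln^2\bar N$. In particular, $R\lesssim\bar N^{-5/3}$.
\end{corollary}

\begin{proof}
In Theorem~1, $\bar N\to\infty$ as $T\to\infty$. Either $T\geqslant\bar N$, or
$\bar N\lesssim T\ln T\leqslant T\ln\bar N$. In both cases
$T^{-2}\lesssim\bar N^{-2}\ln^2\bar N$ for large $T$.
\end{proof}

We illustrate the stopping rule and Lemma~1 on the source used as an example
in \cite{Khodak}. It has $p(a)=0.4$, $p(b)=0.6$ and $n=2$, so that
$I(a)\approx1.322$ and $I(b)\approx0.737$. To keep the example small, take
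single letters as blocks, $J=[0,1/2)$ and $U=0.1$, and stop after at most
three letters. The walk is outside $J$ after $b$ and after $bb$, and we get
\begin{equation*}
\begin{array}{lcccc}
A      & a     & ba    & bba   & bbb   \\
U+I(A) & 1.422 & 2.159 & 2.896 & 2.311 \\
l(A)   & 1     & 2     & 2     & 2
\end{array}
\end{equation*}
Here $K=5/4$. Lengthening the last two words gives $K=1$ and the codewords
$0$, $10$, $110$, $111$. This is the code found in \cite{Khodak}, with
$\bar N=1.96$ and $R\approx0.029$.

\section{Construction of a code with comparable average and maximum delays}

In Theorem~1 the maximum delay may be much larger than the average one. To
obtain $N\lesssim\bar N\ln\bar N$ we begin every word with a long block, and
so we need to reach a short arc from an arbitrary starting point. This also
follows from Lemma~3.

\begin{lemma}
There are a constant $c>0$ and infinitely many integers $T>6$ with the
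following property. Fix a sign $\pm$, and extend any given word by random
letters until the resulting word $A$ satisfies $\{\pm I(A)\}\leqslant6/T$.
Then the mean number of letters added is at most $cT^3$.
\end{lemma}

\begin{proof}
a) Let all $I(a_i)$ be rational, with common denominator $d$. Any word can be
extended by at most $md$ letters so that each letter occurs a multiple of $d$
times, and then $I$ is an integer. So each group of $md$ further letters
brings success with probability at least $(\min_ip_i)^{md}$, and the mean is
bounded by a constant.

b) Otherwise we may suppose that $\alpha=I(a_m)$ is irrational. Let $\theta$
be the least $t\geqslant0$ with $\|\alpha+I(x_1\ldots x_t)\|<T^{-2}$. Apply
Lemma~3 with $\xi_t=I(x_t)$ and with $T^2$ in place of $T$. At the return time
$\|I(x_1\ldots x_\tau)\|<T^{-2}$. So if $x_1=a_m$, then $\tau-1$ is at least
the value of $\theta$ for the message $x_2x_3\ldots$ Hence
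$p_m\,\E\theta\leqslant\E\tau\leqslant T^2$.

Read $k<T$ segments in succession, each ended by the stopping time $\theta$.
This takes at most $T^3/p_m$ letters on average, and changes $I$ by $-k\alpha$
modulo $1$, with an error less than $1/T$.

By Dirichlet's theorem \cite[Chapter~1]{Cassels} there are infinitely many
reduced fractions $r/T$ with $|\alpha-r/T|<T^{-2}$. For $0\leqslant k<T$ the
numbers $kr/T$ run through all multiples of $1/T$ modulo $1$, and
$|k\alpha-kr/T|<1/T$. So we can choose $k$ such that a shift by $-k\alpha$
takes the initial value of $I$ to within $2/T$ of $\pm3/T$ modulo $1$. After
$k$ segments we then have $\{\pm I\}\leqslant6/T$.
\end{proof}

\begin{theorem}
Every Bernoulli source has decipherable codes with arbitrarily large $\bar N$
such that $R\lesssim\bar N^{-5/3}$ and $N\lesssim\bar N\ln\bar N$.
\end{theorem}

\begin{proof}
Take $T$ from Lemma~4, and put $q=T^3$, $h=\lceil2cT^3\rceil$ and
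$s=\lceil2\log_2T\rceil$. For each sign define a rule as follows. Read $q$
letters, and continue until $\{\pm I(A)\}\leqslant6/T$, but add no more than
$sh$ letters. For the sign $+$ round $I(A)$ down to obtain $l(A)$, and for the
sign $-$ round it up.

By Lemma~4 and Markov's inequality, each group of $h$ added letters brings
success with probability at least $1/2$, whatever was read before. So
$|\varepsilon|>6/T$ has probability at most $2^{-s}\leqslant T^{-2}$, and both
rules have $\E\varepsilon^2\leqslant37T^{-2}$ and $\E|A|\leqslant(1+c)T^3$.

One rule has $\varepsilon\leqslant0$ and the other has
$\varepsilon\geqslant0$. Choosing between them with a suitably biased coin, we
get a random rule with $\E\varepsilon=0$. Lemma~2 gives a code with
\begin{equation*}
\bar NR\lesssim T^{-2},\qquad T^3\leqslant\bar N\lesssim T^3,\qquad
N\leqslant q+sh\lesssim T^3\ln T,
\end{equation*}
and both estimates follow.
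\end{proof}

\end{document}
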